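\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.12in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hess}{\operatorname{Hess}}
\DeclareMathOperator{\diver}{div}
\title[Scalar-flat hypersurfaces in $\mathbb R^4$]
      {Scalar-flat hypersurfaces in $\mathbb R^4$ with
       nonvanishing Gauss--Kronecker curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C42; Secondary 53C21, 53C18}
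\keywords{Scalar-flat hypersurface, stability, Gauss map,
Liouville theorem, mu-bubble}

\begin{document}
\begin{abstract}
Let $X:M^3\to\mathbb R^4$ be a complete, connected immersion with zero
scalar curvature, nowhere vanishing Gauss--Kronecker curvature $K$, and
mean curvature $H>0$. We show that $X$ is a Schwarzschild hypersurface
whenever $|K|\geq cH\min\{1,H\}^\alpha$ for some $c>0$ and $0<\alpha<4$.
This class contains every uniformly elliptic example. In it, the
instability conjecture of Alencar, do Carmo, and Elbert follows with no
hypothesis on growth, topology, properness, or embeddedness. The
unrestricted conjecture is not settled here. The main step extends the
three-dimensional Liouville theorem of Schoen and Yau from the conformal
exponent $4$ to every exponent below $16$.
\end{abstract}
\maketitle

\section{Introduction}

Let $X:M^3\to\R^4$ be a connected immersion without boundary whose
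induced metric $g$ has zero scalar curvature. Write $N$ for its Gauss
map, $A=dN$ for the shape operator, $H=\tr A$, and $K=\det A$. We assume
throughout that $K$ has no zeros. Then $H^2=|A|^2>0$, so $N$ can be
chosen globally with $H>0$. The immersion is critical for $\int H\,d\mu$
\cite{Reilly}, and the second variation is a positive multiple of
\begin{equation}\label{eq:form}
 Q(f)=\int_M\bigl(\langle P\nabla f,\nabla f\rangle+3Kf^2\bigr)\,d\mu,
 \qquad P=H\Id-A,\quad f\in C_c^\infty(M).
\end{equation}
One says that $X$ is \emph{stable} when $Q\geq0$, and its \emph{index}
is the index of $Q$. The condition $K\neq0$ makes $P$ positive
definite. The operator $\diver(P\nabla\,\cdot\,)$ is uniformly elliptic
precisely when $|K|/H^3$ is bounded away from zero.

Alencar, do Carmo, and Elbert \cite[p.~215]{ACE} conjectured that no
such immersion is both complete and stable. This is an analogue of the
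stable Bernstein problem for the scalar curvature. It was proved under
finite total curvature by do Carmo--Elbert \cite{CE} and
Alencar--Santos--Zhou \cite{ASZ}. Silva Neto \cite[Theorem~A]{SN}
treated uniformly elliptic hypersurfaces of polynomial volume growth.
Alencar--do Carmo--Silva Neto \cite[Theorem~1.1]{ACS} treated the case
in which $\inf|K|>0$ and $\int_{B_R}H$ grows polynomially. Each of these
results imposes an integral or growth condition.

The basic complete example is the Schwarzschild hypersurface
\[
 \mathcal S_m=\Bigl\{(x',x_4)\in\R^3\times\R:\
       |x'|=2m+\frac{x_4^2}{8m}\Bigr\},\qquad m>0,
\]
on which $|K|=\frac4{27}H^3$. Hounie--Leite \cite{HL} characterized it
among embedded elliptic examples with two regular ends. For a recent
gap theorem under a small integral norm of $H$, see \cite{Zhou}.

We replace the growth conditions by a condition on the Gauss map. Let
$g_0=N^*g_{\Sph^3}$ be the third fundamental form.

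\begin{theorem}\label{thm:gauss}
Let $X:M^3\to\R^4$ be a connected scalar-flat immersion with $K\neq0$.
Suppose that the metric $(1+H^{-\alpha})g_0$ is complete for some
$0<\alpha<4$. Then $N$ is a diffeomorphism onto the complement of a
compact set of zero capacity in $\Sph^3$. Moreover,
\[
 \int_M|K|\,d\mu=2\pi^2,
\]
and $X$ has index one. In particular, $X$ is unstable.
\end{theorem}

A pointwise form of the hypothesis determines the immersion.

\begin{theorem}\label{thm:rigidity}
Let $X:M^3\to\R^4$ be a complete, connected scalar-flat immersion with
$K\neq0$. Suppose that
\begin{equation}\label{eq:hypothesis}
 |K|\geq cH\min\{1,H\}^\alpha
\end{equation}
for some $c>0$ and $0<\alpha<4$. Then, after a rigid motion, $X$ is an
embedding onto $\mathcal S_m$ for some $m>0$.
\end{theorem}

Uniform ellipticity implies \eqref{eq:hypothesis} with $\alpha=2$. Thus
$\mathcal S_m$ is the only complete uniformly elliptic example. This
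removes the volume growth hypothesis from Silva Neto's theorem, and it
gives a classification that does not use stability. For $\alpha>2$, the
ellipticity ratio may degenerate like a power of $H$ as $H\to0$. Neither
theorem restricts the ends or the homology of $M$ in advance.

Both results rest on Proposition~\ref{prop:liouville}. It states that a
local isometry $(M^3,g_0)\to\Sph^3$ is injective if some positive
supersolution $U$ of the conformal Laplacian makes $(1+U)^pg_0$
complete, where $p<16$. For $p=4$ this is the Liouville theorem of
Schoen--Yau \cite{SY}, whose general form was completed by
Lesourd--Unger--Yau \cite{LUY} and Chodosh--Li \cite{CL}. We follow
their strategy: a Euclidean end is closed up to a torus, as in Lohkamp
\cite{Lohkamp}, and the other ends are cut off by one of Gromov's
$\mu$-bubbles \cite{Gromov}. The difference is that we keep the
conformal factor as a weight on a flat manifold. The flat Gauss
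equation can then replace the usual scalar curvature rearrangement,
and this gives the larger exponent.

We apply the proposition to $U=H^{-1/4}$. Uniform ellipticity already
requires $p=8$, so the classical exponent would not suffice. That $U$
is a supersolution follows from a Jacobi inequality of the type used in
curvature estimates for the $\sigma_2$ equation by Warren--Yuan
\cite{WY}, Qiu \cite{Qiu}, and Shankar--Yuan \cite{ShY}. A refined Kato
inequality, as in \cite{SSY}, shows that $|A^{-1}|^{1/3}$ is a
subsolution of the equation for which $H^{-1/3}$ is a supersolution.
Comparing the two forces two principal curvatures to agree.

We do not prove the conjecture in full, and our results do not contain
those of \cite{ACS,ASZ}. The case left open is described as follows.

\begin{corollary}\label{cor:remaining}
Let $X:M^3\to\R^4$ be a complete, connected, stable scalar-flat
immersion with $K\neq0$. For every $0<\alpha<4$ there is a divergent
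curve $\gamma$ in $M$ such that
\[
 \int_\gamma\bigl(1+H^{-\alpha/2}\bigr)\,|dN|<\infty.
\]
In particular, $\inf_M|K|/H^3=0$.
\end{corollary}

Curves of this kind do occur on complete examples. As
Remark~\ref{rem:example} shows, the additional hypotheses cannot simply
be deleted from Theorems~\ref{thm:gauss} and~\ref{thm:rigidity}.

Objects associated with $g_0$ carry the subscript $0$. Laplacians have
the sign $\Delta=\diver\nabla$, mean curvatures are not normalized, and
capacity means Newtonian capacity in a stereographic chart. A curve is
divergent if it eventually leaves each compact set.

The Liouville theorem is proved in Section~2. Section~3 contains the two
differential inequalities and the proofs of the statements above.

\section{A Liouville theorem with a larger exponent}

We begin by recalling the facts on $\mu$-bubbles that we need; see
\cite[Section~5]{Gromov}, \cite[Section~2]{Zhu}, and
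\cite[Section~3]{CL}. Let $Y'$ be a compact flat three-manifold whose
boundary is the disjoint union of nonempty closed surfaces $\partial_-$
and $\partial_+$. Let $W>0$ and $h$ be smooth on $Y'$. Let $\nu$ be the
unit normal pointing into $Y'$ along $\partial_-$ and out of $Y'$ along
$\partial_+$, and let $H_\partial$ be its tangential divergence. Assume
that
\begin{equation}\label{eq:barriers}
 H_\partial+4\nu(\log W)<h\quad\text{on }\partial_-,\qquad
 H_\partial+4\nu(\log W)>h\quad\text{on }\partial_+.
\end{equation}
Among sets $E$ of finite perimeter that contain a neighborhood of
$\partial_-$ and miss a neighborhood of $\partial_+$, the functional
\[
 \int_{\partial^*E\cap\operatorname{int}Y'}W^4-\int_EhW^4
\]
has a minimizer. Its interior boundary is a smooth closed surface. This
is the usual $\mu$-bubble problem for the metric multiplied by $W^4$,
with prescribed mean curvature $W^{-2}h$, and \eqref{eq:barriers} says
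that the boundary components are strict barriers.

Let $\Sigma$ be a component of this surface. Let $\nu$ be the normal
pointing out of $E$, let $b$ be the second fundamental form, and put
$H_\Sigma=\tr b$. Then
\begin{equation}\label{eq:first}
 H_\Sigma+4\nu(\log W)=h,
\end{equation}
and, for all $\phi\in C^\infty(\Sigma)$,
\begin{equation}\label{eq:second}
 \int_\Sigma W^4\Bigl(|\nabla_\Sigma\phi|^2
 -\bigl(|b|^2-4\Hess(\log W)(\nu,\nu)+\nu(h)\bigr)\phi^2\Bigr)\geq0.
\end{equation}

\begin{lemma}\label{lem:bubble}
In this setting, suppose that $h=W^q\lambda$, where $0<q<8$ and
$\lambda$ is smooth. Put $\sigma=q(8-q)/16$. Then
\begin{equation}\label{eq:bubble}
 4\pi\chi(\Sigma)\geq\int_\Sigma
 \Bigl(\sigma h^2-4\frac{\Delta W}{W}-W^q|\nabla\lambda|\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Set $t=\nu(\log W)$. Along $\Sigma$ we have
$\nu(h)=qth+W^q\nu(\lambda)$ and
\[
 \Hess(\log W)(\nu,\nu)=\frac{\Delta W}{W}-|\nabla_\Sigma\log W|^2-t^2
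 -H_\Sigma t-\Delta_\Sigma\log W.
\]
Insert $\phi=W^{-2}$ in \eqref{eq:second}. The terms containing
$|\nabla_\Sigma\log W|^2$ cancel, and the tangential Laplacian
integrates to zero. What remains is
\[
 0\geq\int_\Sigma\Bigl(|b|^2+4H_\Sigma t+4t^2+qth
       -4\frac{\Delta W}{W}-W^q|\nabla\lambda|\Bigr).
\]
The ambient metric is flat, so $|b|^2=H_\Sigma^2-2K_\Sigma$, where
$K_\Sigma$ is the Gauss curvature. By \eqref{eq:first},
\[
 (H_\Sigma+2t)^2+qth=h^2+(q-4)th+4t^2
 \geq\Bigl(1-\frac{(q-4)^2}{16}\Bigr)h^2=\sigma h^2.
\]
The Gauss--Bonnet theorem finishes the proof.
\end{proof}

\begin{proposition}\label{prop:liouville}
Let $(M^3,g_0)$ be connected and without boundary, and let
$N:M\to\Sph^3$ be a local isometry. Suppose that $U>0$ is smooth, that
\[
 \Delta_0U\leq\tfrac34U,
\]
and that $(1+U)^pg_0$ is complete for some $0<p<16$. Then $N$ is
injective and $\Sph^3\setminus N(M)$ has zero capacity. Moreover, there
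are compactly supported Lipschitz functions $\eta_j:M\to[0,1]$ with
\begin{equation}\label{eq:cutoffs}
 \eta_j\to1\quad\text{locally uniformly},\qquad
 \int_M|\nabla\eta_j|_0^2\,d\mu_0\to0.
\end{equation}
\end{proposition}

\begin{proof}
We build from $M$ a flat manifold $Y$ bounded by two tori. We show by a
$\mu$-bubble argument that the ends of $Y$ have zero harmonic measure,
and then read off the conclusions.

\smallskip\noindent\emph{The flat manifold.}
Fix $o\in M$ and let $M'=M\setminus N^{-1}(N(o))$. We have removed a
closed discrete set, so $M'$ is connected. Let $x:M'\to\R^3$ be $N$
followed by stereographic projection from $N(o)$. The pullback of the
Euclidean metric is
\[
 \bar g=\Gamma^4g_0,\qquad \Gamma^2=\tfrac12(1+|x|^2).
\]
In this proof, unmarked derivatives refer to $\bar g$. By conformal
covariance of $-8\Delta_0+6$, the function $V=1+U/\Gamma$ satisfies
$\Delta V\leq0$.

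The metric $V^p\bar g$ is complete on $M'$. To see this, take a curve of
finite length for it. Since $V\geq1$, the map $x$ is bounded along the
curve, and hence so is $\Gamma$. The curve therefore has finite length
for $(1+U)^pg_0$ and converges in $M$. Its limit lies in $M'$ because
$x$ stays bounded.

For some $R$, a punctured closed neighborhood $D$ of $o$ is mapped
isometrically by $x$ onto $\{|x|\geq R\}$. Delete from $M'$ the points of
$D$ that lie outside the cube $[-4R,4R]^3$. Then identify the opposite
faces $x_i=\pm4R$ by translation, for $i=1,2$. The result is a
connected, oriented, flat manifold $Y$. Its boundary consists of two
totally geodesic tori $T_\pm$, coming from the faces $x_3=\pm4R$. The
closed forms $dx_1$ and $dx_2$ descend to $Y$.

Denote by $Y_0\subset Y$ the compact set that comes from $D$. Choose a
smooth $\zeta:M\to[0,1]$ which vanishes on $D\cap\{|x|\geq3R\}$ and at
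$o$, and which equals one on $D\cap\{|x|\leq2R\}$ and outside
$D\cup\{o\}$. We regard $\zeta$ and $\zeta V$ also as functions on $Y$.

Exhaust $Y$ by compact, connected smooth domains $Y_j\supset Y_0$. Let
$v_j$ be harmonic on $Y_j$, equal to one on $\partial Y$ and to zero on
the rest of $\partial Y_j$. The $v_j$ increase to a harmonic function
$v$ with $0<v\leq1$, and the convergence is locally smooth up to
$\partial Y$. We claim that
\begin{equation}\label{eq:claim}
 v\equiv1.
\end{equation}

\smallskip\noindent\emph{The weight.}
Suppose that \eqref{eq:claim} fails. Then $Y$ is noncompact, and by
Hopf's lemma the outward normal derivative of $v$ is positive on
$\partial Y$. Put $q=p/2$. Smoothing a distance function of the complete
metric $V^{2q}\bar g$ gives a smooth proper function $s:Y\to[0,\infty)$
such that
\[
 s=0\quad\text{near }Y_0,\qquad |\nabla s|\leq V^q\quad\text{off }Y_0.
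\]

Let $\beta\geq0$ be smooth, compactly supported, and positive on
$\{s\leq1\}$. There is a smooth $u\geq0$ on $Y$ with $\Delta u=-\beta$
and $u|_{\partial Y}=0$. It is the increasing limit of the Dirichlet
solutions on $Y_j$. Their energies are bounded, by the Poincar\'e
inequality for functions vanishing on $\partial Y$, applied on a fixed
compact connected domain containing the support of $\beta$. Define
\[
 W=v+\varepsilon_1u+\varepsilon\zeta V.
\]
First choose $\varepsilon_1>0$ so small that the outward normal
derivative of $W$ is positive on $\partial Y$. This does not involve
$\varepsilon$, since $\zeta$ vanishes near $\partial Y$. Then choose
$\varepsilon>0$ so small that
\begin{equation}\label{eq:weight}
 \Delta W<0\quad\text{on }\{s\leq1\}.
\end{equation}
Off $Y_0$ we have $\Delta W\leq0$ and $W\geq\varepsilon V$. In
particular, $|\nabla s|\leq\varepsilon^{-q}W^q$ on all of $Y$.

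\smallskip\noindent\emph{The bubble.}
Let $\xi:[0,\infty)\to[0,1]$ be smooth, zero near $0$, and equal to one
on $[1,\infty)$. Let $\sigma$ be as in Lemma~\ref{lem:bubble}. For a
large regular value $L$ of $s$, define on $\{s<L\}$
\[
 \lambda=\frac{2}{\sigma\varepsilon^q}\,\frac{\xi(s)}{L-s},
 \qquad h=W^q\lambda.
\]
Where $1\leq s<L$, we have $h>0$ and
\[
 W^q|\nabla\lambda|
 =\frac{\sigma\varepsilon^q}{2}\lambda^2W^q|\nabla s|
 \leq\frac\sigma2h^2.
\]
On the compact set $\{s\leq1\}$, we have $W^q|\nabla\lambda|=O(L^{-1})$.
By \eqref{eq:weight}, we can therefore fix $L$ so that
\begin{equation}\label{eq:positive}
 \sigma h^2-4\frac{\Delta W}{W}-W^q|\nabla\lambda|>0
 \qquad\text{on }\{s<L\}.
\end{equation}

For $L'<L$ close to $L$, set
\[
 Y'=\{s\leq L'\},\qquad \partial_+=T_+,\qquad
 \partial_-=T_-\cup\{s=L'\}.
\]
On $T_\pm$ both $h$ and the mean curvature vanish, so
\eqref{eq:barriers} holds there by the choice of $\varepsilon_1$. It
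also holds on $\{s=L'\}$. Indeed, as $L'\uparrow L$ the weighted mean
curvature of this level stays bounded, while $h\to\infty$ uniformly on
it.

Let $S$ be the interior boundary of a minimizer. Its components are
oriented, so Lemma~\ref{lem:bubble} and \eqref{eq:positive} show that
they are spheres. On a sphere $dx_1$ is exact, and hence
$\int_Sdx_1\wedge dx_2=0$. But $S$ and $T_+$ together bound the
complement of the minimizer in $Y'$. Stokes' theorem gives
\[
 \Bigl|\int_Sdx_1\wedge dx_2\Bigr|
 =\Bigl|\int_{T_+}dx_1\wedge dx_2\Bigr|=64R^2.
\]
This contradiction proves \eqref{eq:claim}.

\smallskip\noindent\emph{Conclusion.}
Suppose that $N(o')=N(o)$ for some $o'\neq o$. A small punctured
neighborhood of $o'$ is then an end of $Y$ isometric to some
$\{|x|\geq R'\}$. On this end the maximum principle gives
$v_j\leq R'/|x|$, which contradicts \eqref{eq:claim}. Since $o$ was
arbitrary, $N$ is injective.

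By \eqref{eq:claim}, the flux of $v_j$ through $\partial Y$ tends to
zero. This flux equals $\int_{Y_j}|\nabla v_j|^2$. Extend $v_j$ by zero
and put $\eta_j=1-\zeta(1-v_j)$ on $M$. These functions have compact
support. By injectivity, $|x|\leq3R$ on the support of $\zeta$, so $g_0$
and $\bar g$ are uniformly equivalent there. This proves
\eqref{eq:cutoffs}. Finally, view $1-\eta_j$ as a compactly supported
function on $\R^3$ that equals one near the omitted set. Its energy
tends to zero, so the omitted set has zero capacity.
\end{proof}

\section{The Gauss map and rigidity}

We return to a scalar-flat immersion with $K\neq0$. Its principal
curvatures satisfy $\sum\kappa_i^{-1}=0$. Since $H>0$, they can be
ordered so that $\kappa_1\geq\kappa_2>0>\kappa_3$. The negative one has
the least absolute value, and
\begin{equation}\label{eq:least}
 |K|=\kappa_3^2(\kappa_1+\kappa_2)
    =\kappa_3^2(H+|\kappa_3|)\leq2H\kappa_3^2,
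 \qquad g_0\geq\kappa_3^2\,g.
\end{equation}
Put $B=A^{-1}$. Then $P=|K|B^2$ and $d\mu_0=|K|\,d\mu$. As in
\cite{ACE}, this transfers the Jacobi operator to the sphere:
\begin{equation}\label{eq:transfer}
 \diver(P\nabla f)=|K|\Delta_0f,\qquad
 Q(f)=\int_M\bigl(|\nabla f|_0^2-3f^2\bigr)\,d\mu_0.
\end{equation}
Differentiating $dX=dN\circ B$ shows that $B$ is a Codazzi tensor for
$g_0$. It is trace-free, and $g_0$ has curvature one. Hence
\begin{equation}\label{eq:linear}
 \Delta_0B=3B,\qquad \Delta_0X=0,
\end{equation}
the first equation being Simons' identity.

\begin{lemma}\label{lem:jacobi}
The function $w=-\frac13\log H$ satisfies
\[
 \Delta_0w\leq1-|\nabla w|_0^2.
\]
Consequently, $U=H^{-1/4}$ satisfies $\Delta_0U\leq\frac34U$.
\end{lemma}

\begin{proof}
We compute with the metric $g$. We have $|A|^2=H^2$,
$\tr A^3=H^3+3K$, and $\diver P=0$. Simons' identity for $A$ thus takes
the form used by Cheng--Yau \cite{CY},
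\begin{equation}\label{eq:cheng-yau}
 \diver(P\nabla H)=|\nabla A|^2-|\nabla H|^2+3KH.
\end{equation}
Diagonalize $A$ at a point and put $p_i=1-\kappa_i/H$. Then
$\sum p_i=\sum p_i^2=2$. Cauchy--Schwarz gives
$(2-p_k)^2\leq2(2-p_k^2)$, that is, $3p_k^2-4p_k\leq0$.

Fix $k$, and define
\[
 I_k=A_{kkk}^2+3\sum_{i\neq k}A_{iik}^2.
\]
The Codazzi equations give $|\nabla A|^2\geq\sum_kI_k$. Differentiating
the scalar curvature equation gives $\sum_ip_iA_{iik}=0$. Hence
$H_k=\sum_i(1-tp_i)A_{iik}$ for every $t\in\R$, and
\[
 H_k^2\leq\Bigl((1-tp_k)^2+\frac13\sum_{i\neq k}(1-tp_i)^2\Bigr)I_k
 =\Bigl(\frac53-\frac43(1+p_k)t+\frac23(1+p_k^2)t^2\Bigr)I_k.
\]
The choice $t=(1+p_k)/(1+p_k^2)$ yields
\[
 I_k\geq\Bigl(1+\frac{4p_k}{3-4p_k+3p_k^2}\Bigr)H_k^2
 \geq\Bigl(1+\frac43p_k\Bigr)H_k^2.
\]
Summing over $k$, we find
\[
 |\nabla A|^2-|\nabla H|^2
 \geq\frac{4}{3H}\langle P\nabla H,\nabla H\rangle
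 =\frac{4|K|}{3H}|\nabla H|_0^2.
\]
By \eqref{eq:transfer} and \eqref{eq:cheng-yau}, it follows that
$\Delta_0H\geq-3H+\frac43|\nabla H|_0^2/H$. This is the inequality for
$w$. Since $U=e^{3w/4}$, we obtain
$\Delta_0U/U\leq\frac34-\frac3{16}|\nabla w|_0^2$.
\end{proof}

Let $r_i=1/\kappa_i$, and set
\[
 \rho=\frac{r_3^2}{|B|^2},\qquad
 \delta=\frac{20-30\rho}{5+6\rho},\qquad
 z=\tfrac13\log|B|,\qquad f=z-w.
\]
Since $r_3=-(r_1+r_2)$, we have $\frac12<\rho\leq\frac23$, with
$\rho=\frac23$ exactly where $\kappa_1=\kappa_2$. The identities
$H=|B|^2/(2|\det B|)$ and $r_1r_2=r_3^2-\frac12|B|^2$ give
\begin{equation}\label{eq:ratio}
 e^{-3f}=\frac1{H|B|}=\sqrt\rho\,(2\rho-1).
\end{equation}
Let $f_*$ be the value of $f$ corresponding to $\rho=\frac23$. Then
$f\geq f_*$, and $\delta=\delta(f)$ is a continuous, strictly increasing
function of $f$, with
\begin{equation}\label{eq:delta}
 \delta(f_*)=0,\qquad \lim_{t\to\infty}\delta(t)=\tfrac58.
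\end{equation}

\begin{lemma}\label{lem:kato}
We have $\Delta_0z\geq1-(1-\delta)|\nabla z|_0^2$. On the set
$\{f>f_*\}$,
\begin{equation}\label{eq:f}
 \Delta_0f\geq\delta|\nabla z|_0^2-2\langle\nabla z,\nabla f\rangle_0
              +|\nabla f|_0^2
 \geq-\Bigl(\frac1\delta-1\Bigr)|\nabla f|_0^2.
\end{equation}
\end{lemma}

\begin{proof}
Here we compute with $g_0$, in a frame that diagonalizes $B$ at a point.
Because $B$ is trace-free,
$|B|\,\nabla_k|B|=\sum_i(r_i-t)B_{iik}$ for every $t$. For
$t=\frac25r_k$,
\[
 (r_k-t)^2+\frac13\sum_{i\neq k}(r_i-t)^2
 =\frac13|B|^2+\frac25r_k^2\leq\frac{5+6\rho}{15}|B|^2.
\]
Apply Cauchy--Schwarz and the Codazzi equations as in the preceding
proof. The result is
\[
 |\nabla B|^2\geq\frac{15}{5+6\rho}\bigl|\nabla|B|\bigr|^2
 =\frac{5+\delta}{3}\bigl|\nabla|B|\bigr|^2.
\]
By \eqref{eq:linear},
\[
 \Delta_0\log|B|=3+\frac{|\nabla B|^2-2|\nabla|B||^2}{|B|^2}
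 \geq3-\frac{1-\delta}{3}\bigl|\nabla\log|B|\bigr|^2,
\]
which is the first assertion. Subtract the inequality of
Lemma~\ref{lem:jacobi} and use $\nabla w=\nabla z-\nabla f$. This gives
the first inequality in \eqref{eq:f}, and completing the square gives
the second.
\end{proof}

\begin{lemma}\label{lem:removable}
Under the hypotheses of Proposition~\ref{prop:liouville}, we have
$\inf_MU>0$ and $\int_MU\,d\mu_0<\infty$. If $Z$ is smooth,
$\Delta_0Z\geq0$, and $Z\leq CU^\theta$ for some $0<\theta<1$, then
$\Delta_0Z\equiv0$.
\end{lemma}

\begin{proof}
Identify $M$ with $N(M)$, and project stereographically from a point of
$M$. The function $U/\Gamma$ is positive and superharmonic outside a
compact polar subset of $\R^3$. It therefore extends to a superharmonic
function on $\R^3$ \cite[Theorem~5.2.1]{AG}. The extension is locally
integrable, lower semicontinuous, and positive by the minimum principle.
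This proves the two assertions about $U$.

For $\varepsilon>0$, the function $F=\varepsilon U-Z$ is bounded below,
and $\Delta_0F\leq\frac34\varepsilon U-\Delta_0Z$. For $T>0$ and the
cutoffs \eqref{eq:cutoffs}, integration by parts in $g_0$ gives
\[
 \int\eta_j^2e^{-F/T}\Delta_0F
 =\int e^{-F/T}\Bigl(\frac{\eta_j^2}{T}|\nabla F|_0^2
       -2\eta_j\langle\nabla\eta_j,\nabla F\rangle_0\Bigr)
 \geq-T\int e^{-F/T}|\nabla\eta_j|_0^2.
\]
Letting $j\to\infty$, we get
$\int e^{-F/T}\Delta_0Z\leq\frac34\varepsilon\int e^{-F/T}U$. Now let
$T\to\infty$, using Fatou's lemma on the left and dominated convergence
on the right. Then
$0\leq\int\Delta_0Z\leq\frac34\varepsilon\int U$ for every
$\varepsilon>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Take $U=H^{-1/4}$ and $p=4\alpha<16$. Then
$(1+U)^p\geq\frac12(1+H^{-\alpha})$, so $(1+U)^pg_0$ is complete. By
Lemma~\ref{lem:jacobi}, Proposition~\ref{prop:liouville} applies and
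gives the assertion about $N$. A set of zero capacity has measure zero,
so $\int_M|K|\,d\mu=|\Sph^3|=2\pi^2$.

By \eqref{eq:transfer} and \eqref{eq:cutoffs}, $Q(\eta_j)\to-6\pi^2$.
After smoothing, this shows that the index is at least one. It is at
most one because test functions extend by zero to $\Sph^3$, where
$-\Delta-3$ has exactly one negative eigenvalue.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
From \eqref{eq:hypothesis} and \eqref{eq:least},
\begin{equation}\label{eq:complete}
 \kappa_3^2\geq\frac c2\min\{1,H\}^\alpha,\qquad
 (1+H^{-\alpha})g_0\geq\frac c2\,g.
\end{equation}
Thus Theorem~\ref{thm:gauss} applies, and so does
Lemma~\ref{lem:removable} with $U=H^{-1/4}$. We identify $M$ with
$N(M)$. Since $\inf U>0$, the mean curvature is bounded. As $\alpha<4$,
\eqref{eq:complete} now gives $|\kappa_3|\geq c'H^2$ for some $c'>0$.
Hence
\begin{equation}\label{eq:growth}
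 e^{3f}=H|B|\leq\frac{\sqrt3\,H}{|\kappa_3|}\leq\frac CH=CU^4.
\end{equation}

We claim that $f\equiv f_*$. Fix $a>f_*$. By \eqref{eq:delta}, the
function $1/\delta(t)-1$ is continuous on $[a,\infty)$ and tends to
$\frac35$. Choose a smooth function $k$ on $\R$ with $k>1/\delta-1$ on
$[a,\infty)$ and $k(t)=\frac23$ for large $t$. Choose a smooth
nondecreasing function $\gamma$ that is zero on $(-\infty,a]$, positive
on $(a,\infty)$, and eventually equal to one. Define $\Phi$ by
\[
 \Phi(a)=0,\qquad \Phi'(t)=\gamma(t)\exp\int_a^tk.
\]
Then $\Phi''\geq k\Phi'$ and $0\leq\Phi(t)\leq Ce^{2t/3}$. The function
$Z=\Phi(f)$ vanishes on $\{f\leq a\}$, together with its derivatives. On
$\{f>a\}$, \eqref{eq:f} gives
\begin{equation}\label{eq:Z}
 \Delta_0Z\geq\Phi'(f)\Bigl(k(f)+1-\frac1{\delta(f)}\Bigr)
 |\nabla f|_0^2\geq0.
\end{equation}
By \eqref{eq:growth}, $Z\leq CU^{8/9}$. Lemma~\ref{lem:removable} yields
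$\Delta_0Z=0$, and then \eqref{eq:Z} shows that $\nabla f=0$ on
$\{f>a\}$.

If this set were nonempty, $f$ would be constant on the connected
manifold $M$. The first inequality in \eqref{eq:f} would give
$\nabla z=0$. Lemma~\ref{lem:kato} would then read $0\geq1$. Thus
$f\leq a$ for every $a>f_*$, which proves the claim.

We now have $\kappa_1=\kappa_2$ everywhere. Locally,
$B=r(\Id-3e\otimes e)$ for a smooth function $r>0$ and a $g_0$-unit
vector field $e$. In a $g_0$-orthonormal frame with $e_3=e$, and for
$i,j\in\{1,2\}$,
\[
 B_{ijl}=e_l(r)\delta_{ij},\qquad
 B_{i3l}=-3r\langle\nabla_{e_l}e,e_i\rangle_0,\qquad
 B_{33l}=-2e_l(r).
\]
The Codazzi equations therefore give
\[
 e_i(r)=0,\qquad \nabla_ee=0,\qquad
 \nabla_{e_i}e=-\frac{e(r)}{3r}\,e_i.
\]
So $e^\perp$ is integrable, its leaves are umbilic, and the integral
curves of $e$ are geodesics. The leaves are thus pieces of concentric
spheres.

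After a rotation, write $N=(\sin\vartheta\,\omega,\cos\vartheta)$ with
$\omega\in\Sph^2$ and $e=\partial_\vartheta$. Since
$\nabla_{e_i}e=\cot\vartheta\,e_i$, we obtain $r=2m\sin^{-3}\vartheta$
for some $m>0$. Integrating $dX=dN\circ B$ gives, up to a translation,
\begin{equation}\label{eq:model}
 X=\bigl(2m\sin^{-2}\vartheta\;\omega,\,-4m\cot\vartheta\bigr)
\end{equation}
on an open subset of $M$.

The right-hand side of \eqref{eq:model} is a diffeomorphism from the
sphere minus its two poles onto $\mathcal S_m$. By \eqref{eq:linear},
$X$ is real analytic, so \eqref{eq:model} holds on all of $M$ minus the
poles. The poles do not belong to $M$, since \eqref{eq:model} is
unbounded near them. Thus $X$ embeds $M$ as an open subset of
$\mathcal S_m$. By completeness, this subset is all of $\mathcal S_m$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:remaining}]
By Theorem~\ref{thm:gauss}, none of the metrics $(1+H^{-\alpha})g_0$
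with $0<\alpha<4$ is complete. Each therefore has a divergent curve of
finite length, which is the first assertion. If $|K|/H^3$ were bounded
away from zero, \eqref{eq:complete} would make the metric with
$\alpha=2$ complete.
\end{proof}

\begin{remark}\label{rem:example}
We describe one of the $O(2)\times O(2)$-invariant hypersurfaces studied
by Palmas \cite{Palmas}. On the solid torus
\[
 \{(\cos\vartheta\,e^{i\phi_1},\sin\vartheta\,e^{i\phi_2}):
   0\leq\vartheta<\pi/2\}\subset\Sph^3,
\]
the Legendre function $u=P_{1/2}(\cos2\vartheta)$ solves
$\Delta_0u+3u=0$. Put $X=\nabla u+uN$, so that $B=\Hess_0u+u\Id$. In
the directions $\phi_1,\phi_2,\vartheta$, the eigenvalues of $B$ have
the form $a+b,-a,-b$, where $a=b=\frac12$ at $\vartheta=0$ and
\[
 (a\sin\vartheta)'=b\cos\vartheta,\qquad
 \bigl((a+b)\cos\vartheta\bigr)'=b\sin\vartheta.
\]
At a first zero of $b$ we would have $a>0$ and
$b'=a(\tan\vartheta+\cot\vartheta)>0$, which is impossible. Hence
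$a,b>0$, and $X$ is a scalar-flat immersion with $K\neq0$. If the
meridian length $\int_0^{\pi/2}b$ were finite, then $a$ would be
bounded. The inequality $a+b\geq1/\cos\vartheta$ would then make $b$
nonintegrable. So $X$ is complete.

This hypersurface is not a Schwarzschild hypersurface, and the Gauss map
of its universal cover is not injective. A proof of the full conjecture
must therefore allow for Gauss maps that branch at infinity.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ACE}
H. Alencar, M. do Carmo, and M. F. Elbert,
\emph{Stability of hypersurfaces with vanishing $r$-mean curvatures in
Euclidean spaces}, J. Reine Angew. Math. \textbf{554} (2003), 201--216.

\bibitem{ACS}
H. Alencar, M. do Carmo, and G. Silva Neto,
\emph{Stable hypersurfaces with zero scalar curvature in Euclidean
space}, Ark. Mat. \textbf{54} (2016), 233--241; arXiv:1510.03741.

\bibitem{ASZ}
H. Alencar, W. Santos, and D. Zhou,
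\emph{Stable hypersurfaces with constant scalar curvature},
Proc. Amer. Math. Soc. \textbf{138} (2010), 3301--3312; arXiv:0909.2042.

\bibitem{AG}
D. H. Armitage and S. J. Gardiner,
\emph{Classical Potential Theory}, Springer, London, 2001.

\bibitem{CE}
M. do Carmo and M. F. Elbert,
\emph{On stable complete hypersurfaces with vanishing $r$-mean
curvature}, Tohoku Math. J. \textbf{56} (2004), 155--162.

\bibitem{CY}
S.-Y. Cheng and S.-T. Yau,
\emph{Hypersurfaces with constant scalar curvature},
Math. Ann. \textbf{225} (1977), 195--204.

\bibitem{CL}
O. Chodosh and C. Li,
\emph{Generalized soap bubbles and the topology of manifolds with
positive scalar curvature}, Ann. of Math. (2) \textbf{199} (2024),
707--740.

\bibitem{Gromov}
M. Gromov, \emph{Four lectures on scalar curvature}, arXiv:1908.10612.

\bibitem{HL}
J. Hounie and M. L. Leite,
\emph{Two-ended hypersurfaces with zero scalar curvature},
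Indiana Univ. Math. J. \textbf{48} (1999), 867--882.

\bibitem{LUY}
M. Lesourd, R. Unger, and S.-T. Yau,
\emph{Positive scalar curvature on noncompact manifolds and the
Liouville theorem}, arXiv:2009.12618.

\bibitem{Lohkamp}
J. Lohkamp, \emph{Scalar curvature and hammocks},
Math. Ann. \textbf{313} (1999), 385--407.

\bibitem{Palmas}
O. Palmas,
\emph{$O(2)\times O(2)$-invariant hypersurfaces with zero scalar
curvature}, Arch. Math. (Basel) \textbf{74} (2000), 226--233.

\bibitem{Qiu}
G. Qiu,
\emph{Interior curvature estimates for hypersurfaces of prescribing
scalar curvature in dimension three},
Amer. J. Math. \textbf{146} (2024), 579--605.

\bibitem{Reilly}
R. C. Reilly,
\emph{Variational properties of functions of the mean curvatures for
hypersurfaces in space forms},
J. Differential Geom. \textbf{8} (1973), 465--477.

\bibitem{SSY}
R. Schoen, L. Simon, and S.-T. Yau,
\emph{Curvature estimates for minimal hypersurfaces},
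Acta Math. \textbf{134} (1975), 275--288.

\bibitem{SY}
R. Schoen and S.-T. Yau,
\emph{Conformally flat manifolds, Kleinian groups and scalar
curvature}, Invent. Math. \textbf{92} (1988), 47--71.

\bibitem{ShY}
R. Shankar and Y. Yuan,
\emph{Hessian estimates for the sigma-2 equation in dimension four},
Ann. of Math. (2) \textbf{201} (2025), 489--513.

\bibitem{SN}
G. Silva Neto,
\emph{On stable hypersurfaces with vanishing scalar curvature},
Math. Z. \textbf{277} (2014), 481--497; arXiv:1305.5819.

\bibitem{WY}
M. Warren and Y. Yuan,
\emph{Hessian estimates for the sigma-2 equation in dimension 3},
Comm. Pure Appl. Math. \textbf{62} (2009), 305--321.

\bibitem{Zhou}
J. Zhou,
\emph{Total mean curvature gaps for scalar-flat hypersurfaces},
preprint (2026), arXiv:2610.24653.

\bibitem{Zhu}
J. Zhu, \emph{Width estimate and doubly warped product},
Trans. Amer. Math. Soc. \textbf{374} (2021), 1497--1511.

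\end{thebibliography}
\end{document}
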